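\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Hs}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\um}{{\underline{m}}}
\newcommand{\cF}{\mathcal{F}_\gamma^\rho}
\newcommand{\cN}{\mathcal{N}_\upsilon^d}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\hop}{\widehat{\Gamma}}
\newcommand{\hell}{\widehat{\ell}}
\newcommand{\tell}{\widetilde{\ell}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof of rate optimal local estimation\\
in functional linear regression}
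\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of estimating a linear functional of the slope in the
functional linear model with scalar response. Johannes and Schenk proved that
a thresholded projection estimator, plugged into the functional, is minimax
optimal. We give a short and self-contained proof of their theorem. The
estimator is treated as a weighted sum of the responses, so that no Galerkin
solution has to be analyzed. The empirical covariance matrix is bounded from
below by looking at the four quarters of the sample separately, so that no
moment of a sample mean beyond the fourth is needed. The argument requires
moments of order 8 of the regressor and the error, in place of order 48. As an
illustration, we remove a smoothness restriction in point-wise estimation.
\end{abstract}

\tableofcontents

\section{Introduction}

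In the functional linear model a real response $Y$ is related to a random
element $X$ of a separable real Hilbert space $(\Hs,\ip{\cdot,\cdot})$ by
\begin{equation}\label{model}
Y=\ip{\beta,X}+\sigma\epsilon,\qquad \sigma>0 .
\end{equation}
Here $X$ is centered with $\Ex\|X\|^2<\infty$ and has covariance operator
$\Gamma$. The error $\epsilon$ has mean zero and variance one. It is
uncorrelated with $X$, that is, $\Ex[\epsilon\ip{f,X}]=0$ for all $f\in\Hs$,
but it may depend on $X$ otherwise. Both $\beta$ and $\Gamma$ are unknown. From
$n$ independent copies $(Y_i,X_i)$ of $(Y,X)$ we wish to estimate
$\ell(\beta)$, where $\ell$ is a given linear functional, for instance the
evaluation at a point.

For Gaussian observations with a known operator this is a classical problem,
see Donoho \cite{Don}. In model \eqref{model}, Cai and Hall \cite{CH} obtained
optimal rates for bounded functionals and polynomially decaying eigenvalues.
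Johannes and Schenk \cite{JS} covered unbounded functionals and general decay.
They plug the thresholded projection estimator of Cardot and Johannes \cite{CJ}
into $\ell$ and show that the result is minimax optimal up to a constant
(Theorems 3.3 and 3.6 in \cite{JS}). Their companion paper \cite{JS2} builds a
data-driven procedure on this theorem. The only proof we know of is the
original one. It centers the estimator at the Galerkin solution of the normal
equation and uses a series of estimates for that solution and for the inverse
of the truncated covariance operator, partly imported from \cite{CJ}. It also
uses inequalities for moments of order up to 24 of sums of independent
variables, and a separate lemma on the probability of thresholding.

Our aim is a simpler proof of the same theorem. It rests on two observations.
First, the estimator is a weighted sum $\sum_iw_iY_i$ which reproduces the
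first $m$ coefficients of $\beta$ exactly. The Cauchy--Schwarz inequality then
bounds the contribution of the remaining coefficients, and it also bounds the
estimator when the design is badly conditioned. The Galerkin solution never
appears. Second, only a lower bound on the empirical covariance matrix is
needed, and since this matrix is a sum of positive terms, one well-conditioned
quarter of the sample suffices. The quarters are independent, so their failure
probabilities multiply. This replaces the high moments. For the lower bound on
the risk, a single pair of hypotheses replaces the two pairs in \cite{JS}.

Each of these devices has precedents. From \cite{JS} we keep the
standardization of the regressor, the first-order expansion of the inverse
matrix, the splitting into a good and a bad event, and the use of the Hellinger
affinity, which goes back to Le Cam \cite{LC}. Our pair of hypotheses is in the
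spirit of the hardest one-dimensional subproblem of \cite{Don}. Combining exact
reproduction with stability is standard for least squares, see Cohen, Davenport
and Leviatan \cite{CDL}, and see Belloni et al.\ \cite{BCCK} for functionals of
series estimators. Raising a confidence level by independent repetitions is an
old idea \cite{NY}, which Haberstich, Nouy and Perrin \cite{HNP} apply to Gram
matrices. Much sharper bounds on the smallest eigenvalue are due to Oliveira
\cite{Ol} and Mourtada \cite{Mo}. No result of these papers is used below.

Section \ref{sec:method} recalls the estimator and lists the assumptions.
Section \ref{sec:theory} states the lower and the upper bound, compares them
with those of \cite{JS}, and applies them to point-wise estimation. Complete
proofs are given in Appendix \ref{app:proofs}, and the two elementary lemmas
they use are proved in Appendix \ref{app:tech}.

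\section{Methodology and notations}\label{sec:method}

\subsection{Thresholding projection estimator}

Fix an orthonormal basis $(\psi_j)_{j\ge1}$ of $\Hs$ and write
$[f]_j:=\ip{f,\psi_j}$ and $[\ell]_j:=\ell(\psi_j)$. The vectors formed by the
first $m$ coefficients are denoted by $[f]_\um$ and $[\ell]_\um$. We write $I$
for the identity matrix and $|\cdot|$ for the Euclidean norm, which for
matrices is the Frobenius norm. Inequalities between symmetric matrices or
operators are meant as quadratic forms. Put
\[
[\Gamma]_\um:=\Ex[X]_\um[X]_\um^t,\qquad
[\hop]_\um:=\frac1n\sum_{i=1}^n[X_i]_\um[X_i]_\um^t,\qquad
[\widehat g]_\um:=\frac1n\sum_{i=1}^nY_i[X_i]_\um .
\]
Let $\Omega:=\{[\hop]_\um\ge n^{-1}I\}$. This is the event that $[\hop]_\um$
has an inverse of spectral norm at most $n$. The estimator of \cite{JS} is
\begin{equation}\label{est}
\hell_m:=[\ell]_\um^t[\hop]_\um^{-1}[\widehat g]_\um\quad\text{on }\Omega,
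\qquad \hell_m:=0\quad\text{on }\Omega^c .
\end{equation}

\subsection{Basic model assumptions}

For a positive sequence $u$ let $\|f\|_u^2:=\sum_{j\ge1}u_j[f]_j^2$. Given
$\rho>0$, $d\ge1$ and sequences $\gamma$ and $\upsilon$, the slope is supposed
to lie in $\cF:=\{f\in\Hs:\|f\|_\gamma^2\le\rho\}$. The covariance operator is
supposed to lie in the class $\cN$ of strictly positive nuclear operators with
\begin{equation}\label{link}
d^{-1}\|f\|_{\upsilon^2}\le\|\Gamma f\|\le d\,\|f\|_{\upsilon^2}
\qquad\text{for all }f\in\Hs .
\end{equation}

\begin{assumption}\label{ass:reg}
The sequence $\gamma$ is non-decreasing and unbounded, the sequence $\upsilon$
is positive, non-increasing and summable, and $\gamma_1=\upsilon_1=1$. The
functional satisfies
$0<\|\ell\|_{1/\gamma}^2:=\sum_j[\ell]_j^2/\gamma_j<\infty$ and is given on
$\cF$ by $\ell(f)=\sum_j[\ell]_j[f]_j$.
\end{assumption}

\begin{assumption}\label{ass:mom}
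For some $\nu\ge1$ we have $\Ex\epsilon^8\le\nu$ and
$\Ex\ip{f,X}^8\le\nu\ip{\Gamma f,f}^4$ for all $f\in\Hs$.
\end{assumption}

\begin{rem}\label{rem:mom}
In \cite{JS} the corresponding moments of order $4k$, with $k\ge12$, are
bounded by a constant $\eta\ge1$. By Jensen's inequality this implies
Assumption \ref{ass:mom} with $\nu=\eta^{2/k}$, and then $\nu^3\le\eta$.
\hfill$\square$
\end{rem}

The maximal risk of an estimator $\tell$ is
\[
\risk[\tell,\cF,\cN]:=\sup_{\beta\in\cF}\ \sup_{\Gamma\in\cN}
\Ex|\tell-\ell(\beta)|^2 .
\]
The inner supremum runs over a given family of laws of $(X,\epsilon)$ which
satisfy $\Gamma\in\cN$ and Assumption \ref{ass:mom}. The choice of the family
is immaterial, because we prove each bound for one law at a time. We say that a
law has \emph{Gaussian error} if, for every $f\in\Hs$, the conditional law of
$\epsilon$ given $\ip{f,X}$ is standard normal.

\section{Theoretical properties}\label{sec:theory}

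\subsection{The lower bound}

As in \cite{JS}, let $m_n^*$ be a value of $m\ge1$ which maximizes the ratio of
$\min(\upsilon_m/\gamma_m,n^{-1})$ to $\max(\upsilon_m/\gamma_m,n^{-1})$, and
set
\[
a_n^*:=\max\Bigl(\frac{\upsilon_{m_n^*}}{\gamma_{m_n^*}},\frac1n\Bigr),\qquad
\delta_n^*:=\max\Bigl\{a_n^*\sum_{j\le m_n^*}\frac{[\ell]_j^2}{\upsilon_j},\
\sum_{j>m_n^*}\frac{[\ell]_j^2}{\gamma_j}\Bigr\}.
\]

\begin{assumption}\label{ass:kappa}
The number
$\kappa:=\inf_{n\ge1}(a_n^*)^{-1}\min(\upsilon_{m_n^*}/\gamma_{m_n^*},n^{-1})$
is positive.
\end{assumption}

It is convenient to state the lower bound in terms of
\[
R_n:=\sum_{j\ge1}\frac{[\ell]_j^2}{\max(\gamma_j,n\upsilon_j)} .
\]

\begin{theo}\label{thm:lower}
Let Assumption \ref{ass:reg} hold, and fix a law of $(X,\epsilon)$ with
$\Gamma\in\cN$ and Gaussian error. Then for all $n\ge1$ and every estimator
$\tell$,
\[
\sup_{\beta\in\cF}\Ex|\tell-\ell(\beta)|^2\ \ge\
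\frac12\min\Bigl(\frac{\sigma^2}{2d},\rho\Bigr)R_n .
\]
Under Assumption \ref{ass:kappa} we have moreover $R_n\ge\kappa\,\delta_n^*$.
\end{theo}

This contains Theorem 3.3 of \cite{JS}, with the factor $\kappa/2$ in place of
$\kappa/4$.

\subsection{The upper bound}

We now state the main theorem.

\begin{theo}\label{thm:upper}
Let Assumptions \ref{ass:reg}, \ref{ass:mom} and \ref{ass:kappa} hold, and
suppose that
\begin{equation}\label{growth}
\sup_{m\ge1}m^3\upsilon_m/\gamma_m<\infty .
\end{equation}
There is a constant $C$, depending only on $d$, $\upsilon$ and $\gamma$, such
that for all $n\ge1$
\begin{equation}\label{upper}
\risk[\hell_{m_n^*},\cF,\cN]\le C\nu^3(\sigma^2+\rho)\,\delta_n^* .
\end{equation}
If the family of laws has a member with Gaussian error, then also
\begin{equation}\label{minimax}
\risk[\hell_{m_n^*},\cF,\cN]\le
C\nu^3\,\frac{\sigma^2+\rho}{\min(\sigma^2,\rho)}\
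\inf_{\tell}\risk[\tell,\cF,\cN].
\end{equation}
\end{theo}

\begin{rem}
Theorem 3.6 of \cite{JS} bounds the risk by
$C\eta\{(\sigma^2+\rho)\delta_n^*+\rho\|\ell\|_{1/\gamma}^2n^{-1}\}$. By Remark
\ref{rem:mom} this follows from \eqref{upper}, and the second summand is not
needed. The comparison with the minimax risk is printed there with the factor
$C\eta(\sigma^2+\rho+\rho\|\ell\|_{1/\gamma}^2)$, which \eqref{minimax} gives
when $\min(\sigma^2,\rho)\ge1$. In general the printed factor has to be divided
by the minimum occurring in the lower bound, since otherwise it would drop
below one for small $\sigma^2+\rho$. Inequality \eqref{minimax} includes this
normalization, and its constant does not depend on $\ell$.\hfill$\square$
\end{rem}

With more than four blocks the same proof works under a weaker growth
condition. With a slightly different dimension it does not need Assumption
\ref{ass:kappa} either.

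\begin{prop}\label{prop:ext}
Let Assumptions \ref{ass:reg} and \ref{ass:mom} hold, and suppose that
$\sup_m m^\theta\upsilon_m/\gamma_m<\infty$ for some $\theta>2$. Put
$m_n^\circ:=\max\{m:\gamma_m\le n\upsilon_m\}$. Then for all $n\ge1$
\[
\risk[\hell_{m_n^\circ},\cF,\cN]\le
C(d,\upsilon,\gamma,\theta,\nu)\,(\sigma^2+\rho)\,R_n .
\]
\end{prop}

\subsection{Optimal point-wise estimation}

Take $\Hs=L^2[0,1]$ with the trigonometric basis and $\ell(f)=f(t_0)$. Let
$\gamma_j=j^{2p}$ and $\upsilon_j=j^{-2a}$, so that Assumption \ref{ass:reg}
amounts to $p>1/2$ and $a>1/2$. Since $[\ell]_1=1$ and
$[\ell]_{2j}^2+[\ell]_{2j+1}^2=2$, we have, uniformly in $t_0$,
\[
R_n\asymp\sum_{j\ge1}\min(j^{-2p},n^{-1}j^{2a})\asymp n^{-(2p-1)/(2p+2a)} .
\]
In \cite{JS} this rate is shown to be attained when $p+a\ge3/2$. Proposition
\ref{prop:ext} applies with $\theta=2p+2a$, which always exceeds $2$. Hence the
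estimator with $m=\lfloor n^{1/(2p+2a)}\rfloor$ attains the lower bound of
Theorem \ref{thm:lower} up to a constant for all $p>1/2$ and $a>1/2$.

\paragraph{Conclusion.}
The minimax optimality of the plug-in estimator follows from the algebra of
least squares and one fourth-moment computation. We have not addressed the
boundary case $\theta=2$, where a fixed number of blocks no longer suffices,
nor the data-driven choice of the dimension studied in \cite{JS2}.

\appendix

\section{Proofs}\label{app:proofs}

Throughout, $C$ stands for a constant which may vary between occurrences and
depends only on $d$, $\upsilon$ and $\gamma$. Note that $\kappa$ and the
supremum in \eqref{growth} are determined by $\upsilon$ and $\gamma$.

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\zeta:=\min(\sigma^2/(2d),\rho)$ and $u_j:=\max(\gamma_j,n\upsilon_j)$,
and define $\beta_*$ by $[\beta_*]_j:=(\zeta/R_n)^{1/2}[\ell]_j/u_j$. Then
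$\|\beta_*\|_u^2=\zeta$ and $\ell(\beta_*)^2=\zeta R_n$. Hence
$\pm\beta_*\in\cF$, and Lemma \ref{lem:link} gives
$n\ip{\Gamma\beta_*,\beta_*}\le d\zeta\le\sigma^2/2$.

Since the error is Gaussian, the joint characteristic function of
$(X,\epsilon)$ factorizes, so $\epsilon$ is independent of $X$. Let $p_\pm$ be
the densities of the sample under the slopes $\pm\beta_*$ with respect to a
common dominating measure. Integrating out the responses and applying Jensen's
inequality, we get
\[
\int\sqrt{p_+p_-}
=\Ex\exp\Bigl(-\frac1{2\sigma^2}\sum_{i=1}^n\ip{\beta_*,X_i}^2\Bigr)
\ge e^{-1/4}.
\]
Multiply $2|\ell(\beta_*)|\le|\tell-\ell(\beta_*)|+|\tell+\ell(\beta_*)|$ by
$\sqrt{p_+p_-}$ and integrate. By the Cauchy--Schwarz inequality, each of the
two integrals on the right is at most
$(\sup_{\beta\in\cF}\Ex|\tell-\ell(\beta)|^2)^{1/2}$. This supremum is
therefore at least $e^{-1/2}\zeta R_n\ge\zeta R_n/2$.

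Finally let $m=m_n^*$, and recall that $\gamma/\upsilon$ is non-decreasing. For
$j\le m$ we have
$u_j/\upsilon_j\le\max(\gamma_m/\upsilon_m,n)\le1/(\kappa a_n^*)$. For $j>m$ we
have $u_j/\gamma_j\le na_n^*\le1/\kappa$. Summing over $j$ gives
$R_n\ge\kappa\delta_n^*$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $n$, $\beta$ and the law of $(X,\epsilon)$. Write $m=m_n^*$,
$\alpha=a_n^*$ and
\[
V:=\sum_{j\le m}[\ell]_j^2/\upsilon_j,\qquad
T:=\sum_{j>m}[\ell]_j^2/\gamma_j,\qquad
\delta:=\max(\alpha V,T).
\]
All we use about $m$ and $\alpha$ is that
\begin{equation}\label{only}
\alpha\ge\max(n^{-1},\upsilon_{m+1}/\gamma_{m+1})
\qquad\text{and}\qquad \kappa\gamma_m\le n\upsilon_m .
\end{equation}
In particular $V\le n\delta$, and $m^3\le Cn$ by \eqref{growth}.

\medskip\noindent\emph{Step 1: the weights.}
On $\Omega$ we have $\hell_m=\sum_iw_iY_i$, where
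$w_i:=n^{-1}[\ell]_\um^t[\hop]_\um^{-1}[X_i]_\um$. By the definition of
$[\hop]_\um$,
\begin{equation}\label{weights}
\sum_iw_i[X_i]_\um=[\ell]_\um,\qquad
\sum_iw_i^2=n^{-1}[\ell]_\um^t[\hop]_\um^{-1}[\ell]_\um\le|[\ell]_\um|^2\le V .
\end{equation}
Thus $\hell_m^2\le n\delta\sum_iY_i^2$ on $\Omega$, and trivially on
$\Omega^c$. Since $\gamma_j\ge1\ge\upsilon_j$, we also have
$\ell(\beta)^2\le\rho(V+T)\le2\rho n\delta$. Hence, for every sample,
\begin{equation}\label{crude}
|\hell_m-\ell(\beta)|^2\le2n\delta\sum_{i=1}^n(Y_i^2+2\rho).
\end{equation}
By Lemma \ref{lem:link},
$\Ex Y^2=\sigma^2+\ip{\Gamma\beta,\beta}\le\sigma^2+d\rho$.

If $n\upsilon_m<16d$, then $\gamma_m<16d/\kappa$ by \eqref{only}. This gives
$m\le C$ and so $n<16d/\upsilon_m\le C$. In this case \eqref{upper} follows by
taking expectations in \eqref{crude}. From now on we assume
$n\upsilon_m\ge16d$, and in particular $n\ge16$.

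\medskip\noindent\emph{Step 2: three sample means.}
Put $\xi_i:=[\Gamma]_\um^{-1/2}[X_i]_\um$ and
$v:=[\Gamma]_\um^{-1/2}[\ell]_\um$, so that $|v|^2\le dV$ by Lemma
\ref{lem:link}. For a set $B$ of $N$ indices let
\[
S_B:=\frac1N\sum_{i\in B}\xi_i\xi_i^t,\qquad
S:=\frac1n\sum_{i=1}^n\xi_i\xi_i^t,\qquad
W:=\frac1n\sum_{i=1}^n\epsilon_i\xi_i .
\]
We have $\Ex\xi_i\xi_i^t=I$ and $\Ex\epsilon_i\xi_i=0$. Assumption
\ref{ass:mom} gives $\Ex(z^t\xi_i)^8\le\nu|z|^8$ for all $z\in\R^m$, and hence
$\Ex|\xi_i|^8\le\nu m^4$ by convexity. We apply Lemma \ref{lem:four} to
$\xi_i\xi_i^t$, to $\epsilon_i\xi_i$ and to $(v^t\xi_i)\xi_i$. With the
Cauchy--Schwarz inequality this yields
\begin{equation}\label{means}
\Ex|S_B-I|^4\le48\nu\frac{m^4}{N^2},\qquad
\Ex|W|^4\le48\nu\frac{m^2}{n^2},\qquad
\Ex|(S-I)v|^4\le48\nu|v|^4\frac{m^2}{n^2}.
\end{equation}

\medskip\noindent\emph{Step 3: the bad event.}
Fix four disjoint blocks of $N:=\lfloor n/4\rfloor\ge n/8$ indices each. Say
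that a block $B$ \emph{fails} if $|S_B-I|>1/2$. The blocks fail independently,
with a common probability $q\le C\nu m^4/n^2$ by \eqref{means} and Markov's
inequality. Let $G$ be the event that some block does not fail.

For each $i$ choose three blocks which do not contain $i$. The event that these
three fail contains $G^c$, has probability $q^3$, and is independent of $Y_i$.
Therefore \eqref{crude} gives
\begin{equation}\label{bad}
\Ex|\hell_m-\ell(\beta)|^2\1_{G^c}
\le2n^2q^3\,\delta\,(\Ex Y^2+2\rho)
\le C\nu^3(m^3/n)^4(\sigma^2+\rho)\,\delta .
\end{equation}

\medskip\noindent\emph{Step 4: the good event.}
If the block $B$ does not fail, then $S\ge(N/n)S_B\ge I/16$. By Lemma
\ref{lem:link} it follows that
$[\hop]_\um\ge[\Gamma]_\um/16\ge\upsilon_m(16d)^{-1}I\ge n^{-1}I$. Hence
$G\subset\Omega$, and on $G$ we have
\[
w_i=n^{-1}v^tS^{-1}\xi_i,\qquad
\sum_iw_i^2=n^{-1}v^tS^{-1}v\le16|v|^2/n .
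\]
Let $b:=\sum_{j>m}[\beta]_j\psi_j$. The first identity in \eqref{weights} says
that $\sum_iw_i\ip{\beta-b,X_i}=\ell(\beta-b)$. Moreover
$\sum_iw_i\epsilon_i=v^tS^{-1}W$ and $S^{-1}=I+(I-S)S^{-1}$. So, on $G$,
\begin{equation}\label{decomp}
\hell_m-\ell(\beta)=-\ell(b)+\sum_iw_i\ip{b,X_i}
+\sigma\,v^tW+\sigma\,v^t(I-S)S^{-1}W .
\end{equation}
Lemma \ref{lem:link} and \eqref{only} give
$\ip{\Gamma b,b}\le d\|b\|_\upsilon^2\le d\rho\alpha$. We now bound the four
terms by the Cauchy--Schwarz inequality, using $|v|^2\le dV\le dn\delta$ and,
in the last line, \eqref{means}:
\begin{align*}
\ell(b)^2&\le\rho T\le\rho\,\delta,\\
\Ex\Bigl(\sum_iw_i\ip{b,X_i}\Bigr)^2\1_G
&\le16|v|^2\ip{\Gamma b,b}\le16d^2\rho\,\alpha V\le16d^2\rho\,\delta,\\
\Ex(v^tW)^2&=n^{-1}\Ex\,\epsilon_1^2(v^t\xi_1)^2\le\nu|v|^2/n\le d\nu\,\delta,\\
\Ex\bigl(v^t(I-S)S^{-1}W\bigr)^2\1_G
&\le16^2\,\Ex\bigl[|(S-I)v|^2|W|^2\bigr]\le C\nu\,(m^2/n)\,\delta .
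\end{align*}
Since $m^2\le m^3\le Cn$, these four bounds and \eqref{bad} add up to
\eqref{upper}. Inequality \eqref{minimax} follows from \eqref{upper} and
Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
For $m=m_n^\circ$, condition \eqref{only} holds with $\alpha=1/n$ and with $1$
in place of $\kappa$. Moreover $\delta\le V/n+T=R_n$. Choose an integer $r$
with $(r-1)(1-2/\theta)\ge1$. Repeat the preceding proof with $r$ blocks of
size $\lfloor n/r\rfloor$, replacing $16$ by $4r$ and $q^3$ by $q^{r-1}$, and
let $C$ depend on $\theta$ as well. The growth condition was used only to bound
$m^2/n$ and $n^2q^3$. Now $m^\theta\le Cn$, so that $m^2/n\le C$ and
$q\le C\nu n^{-2(1-2/\theta)}$. The latter gives $n^2q^{r-1}\le C\nu^{r-1}$,
and the claim follows.
\end{proof}

\section{Technical assertions}\label{app:tech}

Both lemmas are classical. The first is the square-root case of the
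L\"owner--Heinz inequality \cite{He}. We include the proofs to keep the
argument self-contained.

\begin{lem}\label{lem:link}
Let Assumption \ref{ass:reg} hold and let $\Gamma\in\cN$. Then
\[
d^{-1}\|f\|_\upsilon^2\le\ip{\Gamma f,f}\le d\,\|f\|_\upsilon^2
\qquad\text{for all }f\in\Hs .
\]
Consequently $[\Gamma]_\um\ge d^{-1}\upsilon_mI$ and
$[\ell]_\um^t[\Gamma]_\um^{-1}[\ell]_\um\le d\sum_{j\le m}[\ell]_j^2/\upsilon_j$.
\end{lem}

\begin{proof}
Let $A$ and $B$ be compact, self-adjoint and strictly positive, with
$\|Af\|\le\|Bf\|$ for all $f$. If $(B-A)f=\lambda f$ with $f\ne0$, then
\[
0\le\|Bf\|^2-\|Af\|^2=\ip{(B-A)f,(B+A)f}=\lambda\ip{f,(A+B)f},
\]
so $\lambda\ge0$. By the spectral theorem, $A\le B$. Define $\Lambda$ by
$\Lambda\psi_j=\upsilon_j\psi_j$. By \eqref{link}, the above applies to the
pairs $(d^{-1}\Lambda,\Gamma)$ and $(\Gamma,d\Lambda)$, which proves the first
claim. In particular
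$[\Gamma]_\um\ge d^{-1}\operatorname{diag}(\upsilon_1,\dots,\upsilon_m)$. The
other two claims follow, since inversion reverses the order of positive
definite matrices.
\end{proof}

\begin{lem}\label{lem:four}
Let $Z_1,\dots,Z_N$ be independent copies of a random vector $Z$ in a Euclidean
space, with $\Ex|Z|^4<\infty$. Then
\[
\Ex\Bigl|\frac1N\sum_{i=1}^NZ_i-\Ex Z\Bigr|^4\le\frac{48}{N^2}\,\Ex|Z|^4 .
\]
\end{lem}

\begin{proof}
With $U_i:=Z_i-\Ex Z$ we have
$|\sum_iU_i|^4=\sum_{i,j,k,l}\ip{U_i,U_j}\ip{U_k,U_l}$. A term has mean zero if
some index occurs in it exactly once. At most $3N^2$ terms remain, and by
H\"older's inequality each has mean at most $\Ex|U_1|^4\le16\,\Ex|Z|^4$.
\end{proof}

\end{document}
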